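# A short proof of the cherry picking characterization of the unrooted hybrid number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huber, Linz and Moulton proved that the hybrid number of two unrooted binary phylogenetic forests equals the minimum weight of a cherry picking sequence for them. We give a short, self-contained proof, for arbitrary forests and with the original reductions. We strengthen the hard inequality from networks to arbitrary graphs, and deduce it from one lemma about a deepest cherry. The proof also shows that the theorem holds with a simpler list of reductions, which answers a question of those authors.

## 1. Introduction

Cherry picking sequences were introduced for rooted trees by Humphries, Linz and Semple [4]. Huber, Linz and Moulton defined an unrooted version, recalled in Section 2, and proved the following.

**Theorem 1** ([3, Theorem 4.1]). *For any two forests $F$ and $F'$ on $X$,*
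$$h(F,F')=\min\{w(\sigma):\sigma\text{ is a cherry picking sequence for }F\text{ and }F'\}.$$

**Previous work.** For two trees, the hybrid number $h$ equals the tree bisection and reconnection (TBR) distance [5, Theorem 3], so Theorem 1 also characterizes that distance. The TBR distance has a description by agreement forests [1], which leads to algorithms that branch on cherries [2, 6]. These results do not directly give Theorem 1, which covers arbitrary forests and restricts the edges that may be cut in each.

The only earlier proof of Theorem 1 that I know is the one in [3]. Its hard direction turns a network into a sequence. It uses four technical lemmas on modifying networks, followed by fourteen claims about a pendant 2-connected piece of the network [3, Sections 5 and 6].

**What is new.** We replace those two sections by Section 3 below. As in [3], the aim is to delete an edge that lies on a cycle and is used by only one of the two forests. Two changes make the argument short.

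1. We prove the inequality for every graph that contains subdivisions of both forests (Proposition 4). The graph need not be connected or binary. The induction therefore only passes to subgraphs, and never has to suppress vertices, repair multiple edges or remove small 2-connected pieces.
2. We work in a minimal vertex set that no tree of one forest can leave, and examine a single deepest cherry of the *other* forest. This one cherry always yields a permitted cut (Lemma 3).

The easy direction follows the construction in [3] and is proved in Section 4. Section 5 gives the simpler list of reductions. No outside result is used in the proofs.

## 2. Definitions

Let $X$ be a finite nonempty set. A *network* on $X$ is a connected simple graph whose *leaves* (vertices of degree at most one) are the elements of $X$, and whose other vertices have degree three. A *forest* on $X$ is a disjoint union of acyclic networks, called its *trees*, whose leaf sets partition $X$. Its vertices of degree three are *branch vertices*.

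A *cherry* $(x,y)$ of a forest is an unordered pair of distinct leaves that are adjacent or have a common neighbour. The edge at a non-isolated leaf $x$ is $e_x$. The forests $F-x$ and $F-e$ are obtained by deleting the leaf $x$ or the edge $e$ and suppressing vertices of degree two. Passing from $F$ to $F-e$ is *cutting* $e$.

A *proper pendant subtree* $U$ is the part of a tree on one side of an edge, and that edge is denoted $e_U$. We write $U=((x,y),p)$ if its leaves are $x,y,p$ and $(x,y)$ is a cherry of the forest. We write $U=((x,y),(p,q))$ if its leaves are $x,y,p,q$ and both pairs are cherries of the forest.

If distinct leaves $x,y$ lie in the same tree and do not form a cherry, the *side edge at $x$* (with respect to $y$) is the edge at the neighbour of $x$ that is not on the path from $x$ to $y$.

### Images and the hybrid number

An *image* of $F$ in a finite graph $G$ is a subgraph that is a subdivision of $F$, with each $x\in X$ represented by itself. We regard the vertices of $F$ as vertices of its image. Each edge $e$ of $F$ then corresponds to a path in $G$, the *path of $e$*. We say that $G$ *displays* $F$ if it contains an image of $F$.

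If $G$ has $c$ components, put $r(G)=|E(G)|-|V(G)|+c$. Deleting an edge on a cycle lowers $r$ by one. Deleting any other edge, or an isolated vertex, leaves $r$ unchanged. So passing to a subgraph never increases $r$. The *hybrid number* $h(F,F')$ is the minimum of $r(N)$ over all networks $N$ on $X$ that display both $F$ and $F'$.

### Cherry picking sequences

The following are the reductions of [3], *applied to* a leaf $x$. In each of them the roles of $F$ and $F'$ may be exchanged.

* **(C1)** If $(x,y)$ is a cherry of both forests, delete $x$ from both.
* **(C2)** If $(x,y)$ is a cherry of $F$, make one of the following cuts.
  * **(a)** If $(x,z)$ is a cherry of $F'$ with $z\ne y$, cut in $F$ one of:
    * (i) $e_x$ or $e_y$;
    * (ii) $e_p$ or $e_U$, where $U=((x,y),p)$ is a proper pendant subtree in $F$;
    * (iii) $e_p$, $e_q$ or $e_{(p,q)}$, where $((x,y),(p,q))$ is a proper pendant subtree in $F$.
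  * **(b)** If $x,y$ lie in the same tree of $F'$ and neither is in a cherry of $F'$, cut one of:
    * (i) $e_x$ or $e_y$ in $F$;
    * (ii) the side edge at $x$ in $F'$.
  * **(c)** If $x,y$ lie in different trees of $F'$ and neither is isolated or in a cherry of $F'$, cut $e_x$ or $e_y$ in $F$.
* **(C3)** If $x$ is isolated in $F$, delete $x$ from both forests.

A sequence $\sigma=(x_1,\dots,x_m)$ is a *cherry picking sequence* for $F$ and $F'$ if successive reductions applied to $x_1,\dots,x_{m-1}$ turn both forests into the single vertex $x_m$. Its *weight* $w(\sigma)$ is the number of (C2)-reductions used.

Call a pair of forests *reduced* if they have no common cherry and neither has an isolated leaf.

**Observation 2.** *In a reduced pair, if $(x,y)$ is a cherry of either forest, then cutting $e_x$ in that forest is a (C2)-reduction.*

Indeed, if $x$ or $y$ is in a cherry of the other forest, apply (a)(i) to that leaf. Otherwise (b)(i) or (c) applies.

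## 3. From a graph to a sequence

Let $G=R\cup B$, where $R$ is an image of $F$ and $B$ is an image of $F'$. Call everything in $R$ *red* and everything in $B$ *blue*; an edge may have both colours. An edge of $G$ is *private* if it has only one colour. An edge of $F$ or $F'$ is *useful* if its path contains a private edge that lies on a cycle of $G$.

**Lemma 3.** *If $(F,F')$ is reduced, then some (C2)-reduction cuts a useful edge.*

*Proof.* **Step 1: choose a region.** Take an inclusion-minimal nonempty set $S\subseteq V(G)$ such that either no edge leaves $S$, or exactly one edge $\rho$ leaves $S$ and $\rho$ is private. Such a set exists because $V(G)$ qualifies. Then

> (1) every private edge with both ends in $S$ lies on a cycle.

Otherwise, deleting that edge from $G[S]$ would put its ends in two different components. One of them is not incident with $\rho$, and its vertex set contradicts the minimality of $S$.

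By symmetry, assume that $\rho$ is red if it exists. Then

> (2) every blue tree that meets $S$ lies inside $S$.

**Step 2: choose a cherry.** Some red or blue tree meets $S$, and at most one of its edges leaves $S$, so $S$ contains a leaf. By (2), $S$ contains a whole blue tree, and hence at least two leaves. Choose a rooted red tree $T$ as follows.

* **(A)** If some red tree lies inside $S$, let $T$ be such a tree, rooted at any leaf.
* **(B)** Otherwise, all leaves in $S$ belong to the red tree $T$ that contains $\rho$. Root $T$ at a leaf outside $S$. The part of $T$ in $S$ is then the part below $\rho$.

Depths, parents and children in $T$ refer to $F$, so subdivision vertices are ignored. In both cases $T$ has at least two leaves in $S$. Let $x$ be a deepest one. If $T$ has only two leaves, let $y$ be the other. Otherwise the parent of $x$ is a branch vertex in $S$, and its other child is a leaf $y$ of the same depth as $x$.

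Thus $(x,y)$ is a cherry of $F$. The red path $P$ from $x$ to $y$ lies inside $S$ and contains at most one red branch vertex.

**Step 3: follow $P$.** If $P$ has a private edge, then $e_x$ or $e_y$ in $F$ is useful by (1), and Observation 2 finishes the proof. So assume that $P$ is also blue. It lies in a blue tree $T'$, which is inside $S$ by (2).

Let $u$ and $v$ be the neighbours of $x$ and $y$ in $F'$. Since $(x,y)$ is not a cherry of $F'$, they are distinct blue branch vertices on $P$. In particular,

> (3) $T'$, and therefore $S$, contains at least four leaves.

Let $f_x$ and $f_y$ be the side edges at $x$ and $y$ in $F'$. Exchanging $x$ and $y$ if necessary, assume that $v$ is not a red branch vertex. The only red edges at $v$ are then the two on $P$, so the path of $f_y$ starts with a private edge. This edge is inside $S$, so $f_y$ is useful by (1).

If $y$ is in a cherry $(y,y')$ of $F'$, then $f_y=e_{y'}$ and Observation 2 applies. If neither $x$ nor $y$ is in a cherry of $F'$, then (b)(ii), applied to $y$, cuts $f_y$.

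So assume that $F'$ has a cherry $(x,z)$. Then $z\ne y$ and $f_x=e_z$. Let $Q$ be the path of $f_x$, which runs from $u$ to $z$ inside $S$. If $Q$ has a private edge, then $f_x$ is useful and Observation 2 applies again. We may therefore assume that $Q$ is also red.

**Step 4: follow $Q$.** Now $u$ has three red edges, so it is the parent of $x$ and $y$ in $T$. The path $Q$ leaves $u$ upwards and reaches the parent $t$ of $u$. We have $t\ne z$, because $(x,z)$ is not a cherry of $F$. Hence $t$ is an inner vertex of $Q$ and a red branch vertex in $S$.

Everything below $t$ lies in $S$. As $x$ is deepest, the proper pendant subtree below $t$ is $((x,y),p)$ or $((x,y),(p,q))$.

An inner vertex of $Q$ has no blue edges other than the two on $Q$. So if an edge of $F$ branches off $Q$ at an inner vertex, its path starts with a private edge. By (1), that edge of $F$ is useful unless this private edge is $\rho$, which cannot happen below $t$. There are three ways in which $Q$ can continue from $t$.

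* *Upwards.* Then the edge from $t$ down to $p$, or down to the cherry $(p,q)$, branches off $Q$. It is useful, and (a)(ii) or (a)(iii) cuts it.
* *Down into the cherry $(p,q)$, say with $z=p$.* Then $e_q$ branches off $Q$. It is useful, and (a)(iii) cuts it.
* *Down to the leaf $p=z$ of $((x,y),p)$.* Then the edge above $t$ branches off $Q$, and (a)(ii) cuts it. If its path started with $\rho$, we would be in case (B) and $x,y,z$ would be the only leaves in $S$, contrary to (3). So it is useful. ∎

**Proposition 4.** *If a finite graph $G$ displays forests $F$ and $F'$ on $X$, then they have a cherry picking sequence of weight at most $r(G)$.*

*Proof.* Use induction on $|X|+r(G)$. If $|X|=1$, the one-term sequence has weight zero. Let $|X|\ge2$.

If the pair is not reduced, apply (C1) or (C3) to some leaf $x$. This adds nothing to the weight, and $G$ displays $F-x$ and $F'-x$, so induction applies.

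If the pair is reduced, apply Lemma 3 to the union of an image of $F$ and an image of $F'$ in $G$. It gives a (C2)-reduction that cuts an edge $e$, say of $F$, whose path contains a private edge $g$ on a cycle. The graph $G-g$ displays $F'$, because $g$ is private. It also displays $F-e$: remove the edges and inner vertices of the path of $e$ from the image of $F$. By induction, $F-e$ and $F'$ have a sequence of weight at most $r(G-g)=r(G)-1$. Put the cut of $e$ in front of it. ∎

## 4. From a sequence to a network

**Proposition 5.** *If $\sigma$ is a cherry picking sequence for forests $F$ and $F'$ on $X$, then some network on $X$ with $r=w(\sigma)$ displays both.*

*Proof.* Use induction on the length of $\sigma$. For length one, take a single vertex. Otherwise, let $N$ be the network given by induction for the pair that results from the first reduction, and fix images of that pair in $N$. We undo the reduction.

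Suppose that the reduction removes an edge of a forest, and that $a$ is an end of this edge other than a deleted leaf. Choose an edge of $N$, the *site* of $a$, as follows.

* If $a$ is a branch vertex, it is suppressed into an edge of the resulting forest. Its site is any edge on the path of that edge.
* If $a$ is a leaf, it becomes isolated. Its site is the edge of $N$ at $a$, which the image of the resulting forest does not use.

Subdividing the site creates a vertex at which the removed edge can be reattached. In the first case this vertex represents $a$. In the second case we also add to the image the edge joining this vertex to $a$.

*The reduction deletes a leaf $x$.* If $N$ is a single vertex, join $x$ to it; the resulting edge displays every forest on two leaves. Otherwise, subdivide an edge of $N$ and join $x$ to the new vertex. For (C1) with common cherry $(x,y)$, use the edge at $y$. For (C3) with $x$ isolated in $F$, use the site of the neighbour of $x$ in $F'$, or any edge if $x$ is isolated in both forests. The result is a network that displays $F$ and $F'$, and $r$ is unchanged.

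*The reduction cuts an edge $e=ab$, say of $F$.* Every case of (C2) requires $|X|\ge3$. The sites of $a$ and $b$ are distinct:

* if both are branch vertices, their sites lie in the images of different trees of $F-e$;
* if exactly one is a branch vertex, exactly one site lies in the image of $F-e$;
* if both are leaves, equal sites would force $N$ to be the single edge $ab$, contrary to $|X|\ge3$.

Subdivide both sites and join the two new vertices. The resulting graph is simple, so it is a network. It displays $F$ and $F'$, and $r$ has increased by one. ∎

**Proof of Theorem 1.** The union of copies of $F$ and $F'$ that share only the vertices in $X$ displays both forests. So a cherry picking sequence exists by Proposition 4. By Proposition 5, some network displays both forests, and $h(F,F')\le w(\sigma)$ for every sequence $\sigma$. Proposition 4, applied to a network attaining $h(F,F')$, gives a sequence of weight at most $h(F,F')$. ∎

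## 5. A simpler list of reductions

Huber, Linz and Moulton ask whether Theorem 1 holds with a simpler list of reductions [3, Section 7]. Consider the following rule, which is close to the four-way branching rule of Whidden and Zeh [6] for the TBR distance.

* **(C2′)** Suppose that the pair is reduced and $(x,y)$ is a cherry of one forest. Either cut $e_x$ in that forest or, if $x$ and $y$ lie in the same tree of the other forest, cut the side edge at $x$ there.

**Corollary 6.** *Theorem 1 remains true when all of (C2) is replaced by (C2′).*

*Proof.* Step 3 of the proof of Lemma 3 finds a useful edge among $e_x$, $e_y$ and $f_y$, and (C2′) can cut each of them. So Lemma 3 and Proposition 4 hold for (C2′). The proof of Proposition 5 allows any cut made when $|X|\ge3$, and every reduced pair has at least three leaves. ∎

The only cut that (C2′) allows and (C2) may forbid is that of the side edge at $y$ when $x$, but not $y$, lies in a cherry of the other forest. Step 4 shows that rules (a)(ii) and (a)(iii) make up for this missing cut.
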